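# Unbounded quantum backflow in finite time

Claude

*Autonomous unpublished manuscript*

## Abstract

In quantum backflow, probability moves against the momentum of a particle. Barbier, Goussev and Srivastava showed that, on a disk threaded by a magnetic flux line, the backflow through a radial section can grow without bound. Their argument needs a flux tuned to produce a degeneracy and an observation time that tends to infinity. We prove that neither is needed. For every flux, every fixed time, and every section away from the center outside an explicit family of measure zero, the largest backflow at mean energy $E$ is of exact order $E^{1/4}$. Two eigenstates of different energies attain this order, and no state of positive angular momentum exceeds it. We also settle whether the stationary current of two degenerate eigenstates through a section is bounded from below: it is bounded precisely for the sections in the exceptional family.

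## I. Introduction

Interference allows probability to flow in directions that classical mechanics forbids. A basic example is quantum backflow (QB): a free particle whose momentum is certainly positive can have a negative probability current $j$. The usual measure of the effect is the transfer through a point,

$$\Delta=\int_{-T/2}^{T/2}dt\,j(0,t).\tag{1}$$

On a line, the infimum of $\Delta$ is about $-0.03845$ [1–3]. On a ring, for nonnegative angular momentum, it is about $-0.1168$ [4,5].

Recent work has found larger effects by changing the question. If both signs of momentum are allowed, the classical bounds on transport can be exceeded by about $0.128$ on a line [6] and by at least $1/2$ on a ring [7]. Fewster and Kirk-Karakaya showed that backflow on a line, summed over disjoint time intervals, is unbounded as the number of intervals grows [8].

In two dimensions, Strange observed that degenerate Landau states can carry a stationary backflow current [9]. Azimuthal backflow has also been seen with classical light [10]. The work closest to ours is that of Barbier, Goussev and Srivastava [11], who studied a disk threaded by a flux line. For a specially chosen flux they found two degenerate eigenstates whose superposition has a constant negative current $\mathcal J$ through a radial section. Hence $\Delta=T\mathcal J\to-\infty$ as $T\to\infty$. They also argued, from two numerically supported assumptions, that the stationary local current is unbounded.

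Reference [11] leaves three questions open. Is $\Delta$ unbounded at finite $T$? Does its unboundedness require degeneracy? Is $\mathcal J$ itself unbounded over degenerate pairs?

Here we answer all three. Outside an explicit exceptional family of sections, we show that for every flux and every $T>0$ there are constants $C_1,C_2>0$ such that

$$-C_1E^{1/4}\leqslant\inf_{\langle H\rangle\leqslant E}\Delta\leqslant-C_2E^{1/4}\tag{2}$$

for all large $E$. The first inequality holds for the exceptional sections too. The third question is answered for every section.

Section II describes the system, and Sec. III formulates the problem and states the results. Section IV constructs the backflow states. Section V proves that their growth rate is optimal, and Sec. VI concludes. The technical estimates are proved in the appendices.

## II. Disk threaded by a flux line

We use the model of Ref. [11]. A particle of mass $\mu$ moves on a punctured disk of radius $R$ with Dirichlet boundary conditions, and a dimensionless flux $\beta\in\mathbb R$ passes through the center. We measure length in units of $R$, energy in units of $\hbar^2/2\mu R^2$, and time in units of $2\mu R^2/\hbar$. The Hamiltonian and the kinetic angular momentum are then

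$$H=-\partial_r^2-\frac1r\partial_r+\frac{L^2}{r^2},\qquad L=-i\partial_\theta-\beta.\tag{3}$$

The eigenstates of positive angular momentum are $\phi_\alpha(r)e^{im\theta}$, where $\alpha=(m,n)$, $m$ is an integer, $M_\alpha=m-\beta>0$, and $n\geqslant1$. If $k_\alpha$ denotes the $n$th positive zero of the Bessel function $J_{M_\alpha}$, then

$$\phi_\alpha(r)=\frac{J_{M_\alpha}(k_\alpha r)}{\sqrt\pi\,|J'_{M_\alpha}(k_\alpha)|},\qquad E_\alpha=k_\alpha^2.\tag{4}$$

We drop the label $\alpha$ when no confusion can arise. Normalization, the energy identity and Eq. (4) give

$$\int_0^1\phi^2\,r\,dr=\frac1{2\pi},\qquad\int_0^1(\partial_r\phi)^2\,r\,dr\leqslant\frac{k^2}{2\pi},\qquad|\partial_r\phi(1)|=\frac k{\sqrt\pi}.\tag{5}$$

The zeros depend continuously on $M$ and satisfy $k>\max(M,2)$ [12]. By Sturm comparison, consecutive zeros of $J_M$ are more than $3$ apart.

## III. Formulation of the backflow problem

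We consider normalized finite superpositions of these eigenstates,

$$\Psi=\sum_\alpha c_\alpha\phi_\alpha(r)e^{im\theta-iE_\alpha t},\qquad\sum_\alpha|c_\alpha|^2=1.\tag{6}$$

On the ray $\theta=0$ we write

$$f(r,t)=\Psi(r,0,t),\qquad h(r,t)=\frac1r(L\Psi)(r,0,t).$$

The azimuthal current there is $j_{\rm a}=2\operatorname{Re}(f^*h)$. For a section $0<r_1<r_2\leqslant1$, the integrated current and the probability transfer are

$$\mathcal J(t)=\int_{r_1}^{r_2}dr\,j_{\rm a},\qquad\Delta=\int_{-T/2}^{T/2}dt\,\mathcal J(t).\tag{7}$$

Both would be nonnegative for a classical ensemble with positive angular momentum. In terms of the coefficients,

$$\Delta=T\sum_{\alpha,\alpha'}c_\alpha^*c_{\alpha'}(M_\alpha+M_{\alpha'})\,S_{\alpha\alpha'}\operatorname{sinc}\frac{(E_{\alpha'}-E_\alpha)T}2,\qquad S_{\alpha\alpha'}=\int_{r_1}^{r_2}\frac{dr}r\phi_\alpha\phi_{\alpha'},\tag{8}$$

where $\operatorname{sinc}x=(\sin x)/x$.

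The geometry of the section enters through the variable $\tau=1/r-1$. With $\tau_i=1/r_i-1$, define for integers $\nu\geqslant0$

$$I_\nu=\int_{\tau_2}^{\tau_1}d\tau\cos\frac{\nu\pi\tau}2,\qquad\kappa_\nu=\frac12\sqrt{\frac\nu\pi}\left(\sqrt{I_0^2+I_\nu^2}-I_0\right),\qquad\kappa=\max_{\nu\geqslant1}\kappa_\nu.\tag{9}$$

The maximum exists because $\kappa_\nu=O(\nu^{-3/2})$. We call the section *regular* if $\kappa>0$ and *exceptional* if $\kappa=0$.

To identify the exceptional sections, put $x_i=\pi\tau_i/2$. Then $I_1=I_2=0$ means $\sin x_1=\sin x_2$ and $\sin2x_1=\sin2x_2$. Hence either $x_1-x_2\in2\pi\mathbb Z$ or $\sin x_1=\sin x_2=0$. In both cases $I_\nu=0$ for all $\nu\geqslant1$. A section is therefore exceptional exactly when

$$\frac1{r_1}-\frac1{r_2}\in4\mathbb Z,\qquad\text{or}\qquad\frac1{r_1}\text{ and }\frac1{r_2}\text{ are both odd integers.}\tag{10}$$

In particular, every section with $1/r_1-1/r_2<2$ is regular. This includes all sections with $r_1>1/3$, and the section $(0.3,0.7)$ used in Ref. [11].

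We prove the following three statements.

**(A) Unbounded transfer in finite time.** *For every section, every $\beta$ and every $T>0$,*

$$\limsup_{E\to\infty}\;E^{-1/4}\inf_{\langle H\rangle\leqslant E}\Delta\leqslant-\kappa T.\tag{11}$$

*Superpositions of two eigenstates with different energies suffice. In particular, $\inf\Delta=-\infty$ for every regular section.*

**(B) Optimality of the exponent.** *For every section there is a constant $C=C(r_1,r_2)$ such that, for all $\beta$, all $T>0$ and all states (6),*

$$\Delta\geqslant-C\,(1+T)\,\langle H\rangle^{1/4}.\tag{12}$$

**(C) Stationary currents.** *The current $\mathcal J$ is unbounded from below, over all fluxes and all superpositions of two degenerate eigenstates, if and only if the section is regular. For a regular section and any $\beta_0$, there is a sequence of such states with $\beta\to\beta_0$, $E\to\infty$ and*

$$\mathcal J=-[\kappa+o(1)]\,E^{1/4}.\tag{13}$$

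Statements (A) and (B) together give Eq. (2). Below, $X\lesssim Y$ means $X\leqslant CY$ with $C$ depending at most on $r_1$ and $r_2$.

## IV. Backflow from two resonant eigenstates

As in Ref. [11], we minimize over superpositions of two eigenstates. The new ingredient is the choice of the pair: one angular momentum stays fixed, while the other is of order $E^{1/4}$. The two radial functions then have a bounded phase difference across the section, so their interference survives the integration over $r$.

### A. Resonant pairs

Let $X_N=\frac\pi2(N-\beta-\frac12)$. Appendix A shows the following. If $N\equiv m\pmod2$, $X_N\to\infty$ and $M^2=O(X_N)$, there is an eigenstate of angular momentum $M$ with

$$E=X_N^2-\left(M^2-\tfrac14\right)-\frac{(M^2-\frac14)^2}{3X_N^2}+O(X_N^{-1}),\tag{14}$$

$$\phi(r)=\pm\frac1{\sqrt{\pi r}}\sin\left[k(1-r)-\frac{M^2}{2k}\tau\right]+O(k^{-1}),\qquad r_1\leqslant r\leqslant1.\tag{15}$$

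The errors are uniform in $\beta$.

Fix $m>\beta$ and $\nu\geqslant1$. We pair the state labeled by $(m,N)$ with the state labeled by $(m',N+\nu)$, where $m'\equiv m+\nu\pmod2$. Primes will refer to the second state. Define the detuning

$$D=\nu\pi X_N-(M'^2-M^2)-\frac{\nu^2\pi^2}{12}.\tag{16}$$

Suppose that $m'\to\infty$ with $D$ bounded. Then $M'^2=\nu\pi X_N+O(1)$. Since $X_{N+\nu}=X_N+\nu\pi/2$, Eq. (14) gives

$$E'-E=D+O(k^{-1}),\qquad M'=\sqrt{\nu\pi}\,E^{1/4}[1+o(1)].\tag{17}$$

It follows that $k'-k=O(1/k)$ and $M'^2/2k'=\nu\pi/2+O(1/k)$.

Now insert Eq. (15) into the overlaps and use $|d\tau|=dr/r^2$. The terms oscillating as $e^{\pm2ikr}$ contribute $O(1/k)$, by an integration by parts. Therefore

$$S_{\alpha\alpha}=\frac{I_0}{2\pi}+o(1),\qquad S_{\alpha'\alpha'}=\frac{I_0}{2\pi}+o(1),\qquad S_{\alpha\alpha'}=\pm\frac{I_\nu}{2\pi}+o(1).$$

With $\varsigma=\operatorname{sinc}[(E'-E)T/2]$, the matrix of the quadratic form (8) is

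$$\frac{TM'}{2\pi}\left[\begin{pmatrix}0&\pm\varsigma I_\nu\\\pm\varsigma I_\nu&2I_0\end{pmatrix}+o(1)\right].$$

Its lowest eigenvalue is

$$\min\Delta=-T E^{1/4}\left[\frac12\sqrt{\frac\nu\pi}\left(\sqrt{I_0^2+\varsigma^2I_\nu^2}-I_0\right)+o(1)\right].\tag{18}$$

It remains to find pairs with small detuning.

### B. Probability transfer at a fixed flux

Fix $\beta$, $T$ and a small $\epsilon>0$. Replacing $N$ by $N+2$ increases $D$ by $\nu\pi^2$. Thus we can choose $N$ with $D\in(\epsilon,2\epsilon)$ whenever $D$ lies in this interval modulo $\nu\pi^2$.

Write $m'=m+\nu+2i$. At fixed $N$, the quantity $D/\nu\pi^2$ is a quadratic polynomial in the integer $i$, with leading coefficient $-4/\nu\pi^2$. Weyl's theorem [13] states that the values at the positive integers of a real polynomial with irrational leading coefficient are equidistributed modulo one. The admissible values of $m'$ therefore have positive natural density.

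Consequently, the ratio of consecutive admissible values tends to one, and so does the ratio of the corresponding energies. Below any large energy threshold there is thus an admissible pair whose two energies equal the threshold times $1-o(1)$. By Eq. (17), these two energies are different.

We apply Eq. (18) to this pair and let the threshold tend to infinity. We then let $\epsilon\to0$, so that $\varsigma\to1$. Choosing $\nu$ with $\kappa_\nu=\kappa$ proves (A).

For example, the outer half of the radius has

$$\kappa\geqslant\kappa_1=\frac{\sqrt{1+4/\pi^2}-1}{2\sqrt\pi}\simeq0.052.$$

The result includes $\beta=0$. In that case no two eigenstates of positive angular momentum are degenerate at all (Ref. [12], §15.28).

### C. Time-independent currents

Now fix $\beta_0$ and $m>\beta_0$. For each large $m'$ of the right parity, choose $N$ so that $|D|\leqslant\nu\pi^2$ at $\beta=\beta_0$.

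The detuning is an affine function of $\beta$ with slope $2(m'-m)-\nu\pi^2/2$, which exceeds $m'$ for large $m'$. On the interval $|\beta-\beta_0|\leqslant2\nu\pi^2/m'$ it therefore stays bounded, and it runs from a value at most $-\nu\pi^2$ to a value at least $\nu\pi^2$.

On this interval, each of the two Bessel zeros stays within $o(1)$ of a continuous function of $\beta$, by Eq. (14). Since the zeros of a given Bessel function are separated, its radial quantum number does not change. Hence $E'-E$ is continuous in $\beta$, and by Eq. (17) it changes sign.

There is thus an exact degeneracy at a flux $\beta=\beta_0+O(1/m')$. At that flux $\varsigma=1$ and $\Delta=T\mathcal J$, so Eq. (18) gives Eq. (13). Appendix D shows that $\mathcal J$ is bounded from below over degenerate pairs when the section is exceptional. This proves (C).

Since $\min_rj_{\rm a}\leqslant\mathcal J/(r_2-r_1)$, the stationary local current is also unbounded from below. This establishes the corresponding conclusion of Ref. [11] without its two assumptions. It holds inside any prescribed radial interval, because every interval contains a regular section.

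## V. Lower bound for arbitrary states

Eveson, Fewster and Verch [2] bounded the smoothly averaged current on a line from below. Here we need a bound with sharp cutoffs in both space and time. We obtain it from a relation between $f$ and $h$ that does not involve $M$ or $\beta$.

### A. A causal relation along the ray

We use two classical identities (Ref. [12], §§3.2 and 12.2):

$$\frac MxJ_M(x)-J_M'(x)=J_{M+1}(x)=\int_0^xdy\,\frac{J_1(x-y)}{x-y}J_M(y).$$

Extend $\phi$ by zero outside $(0,1)$. These identities give

$$\frac Mr\phi=(\partial_r+V_E)\phi,\qquad0<r<1,\tag{19}$$

where $V_E$ is convolution on $L^2(\mathbb R)$ with the integrable kernel

$$v_E(x)=\frac{\sqrt E\,J_1(\sqrt E\,x)}x\quad(x>0),\qquad v_E(x)=0\quad(x<0).$$

Equation (19) is where the sign of the angular momentum matters. For negative angular momentum, the order of the Bessel function would be $-M$.

The Laplace transform of $v_E$ is $\sqrt{z^2+E}-z$. Its Fourier multiplier is therefore

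$$\hat v_E(\xi)=-i\xi+\begin{cases}\sqrt{E-\xi^2},&\xi^2\leqslant E,\\i\operatorname{sgn}(\xi)\sqrt{\xi^2-E},&\xi^2>E.\end{cases}\tag{20}$$

We shall use three properties:

$$\operatorname{Re}\langle g,V_Eg\rangle\geqslant0,\qquad\|V_E-V_{E'}\|\leqslant|E-E'|^{1/2},\qquad|\partial_Ev_E(x)|\leqslant\tfrac12.\tag{21}$$

The first is immediate from Eq. (20). For the second, at fixed $\xi$ the two square roots $w,w'$ in Eq. (20) lie in the same closed quadrant, so $|w-w'|^2\leqslant|w^2-w'^2|$. The third follows from $\partial_Ev_E(x)=\frac12J_0(\sqrt E\,x)$ for $x>0$.

Positivity of a causal square-root operator is a familiar tool in the theory of transparent boundary conditions [14]. We use it once at each end of the section.

### B. Bound on the probability transfer

Fix smooth real functions $\rho_1,\rho_2$ with $\rho_1^2+\rho_2^2=1$ on $[r_1,r_2]$. We take $\rho_1$ compactly supported in $(0,r_2)$ and $\rho_2=0$ for $r\leqslant r_1$. Set $g_i=\rho_if$, and define

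$$C_E^{(i)}=[\rho_i,\partial_r+V_E],\qquad G_E=(\partial_r+V_E)-(-\partial_r+V_E^\dagger).$$

An operator written without its subscript acts on each term of the sum (6) with $E=E_\alpha$. Equation (19) then gives

$$\rho_1h=(-\partial_r+V^\dagger)g_1+e_1,\qquad\rho_2h=(\partial_r+V)g_2+e_2,$$

with remainders $e_1=C^{(1)}f+Gg_1$ and $e_2=C^{(2)}f$.

From now on, unlabeled norms and inner products of functions are those of $L^2((r_1,r_2),dr)$. Substituting into $\mathcal J=2\operatorname{Re}\sum_i\langle g_i,\rho_ih\rangle$ yields the exact identity

$$\mathcal J=|f(r_1)|^2+|f(r_2)|^2+2\operatorname{Re}\Big[\langle g_1,V^\dagger g_1\rangle+\langle g_2,Vg_2\rangle+\sum_i\langle g_i,e_i\rangle\Big].\tag{22}$$

The operator $V$ samples only smaller radii, and $g_2$ vanishes below $r_1$. Likewise, $V^\dagger$ samples only larger radii, and $g_1$ vanishes above $r_2$. In Eq. (22) we may therefore replace $V$ and $V^\dagger$ by their compressions to $L^2(r_1,r_2)$.

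Let $K=\langle H\rangle^{1/2}>2$. Appendix B proves that, for all $t$ and all unit time intervals $U$,

$$\|g_i(t)\|^2\lesssim K,\qquad\int_Udt\,\|g_i\|^2\lesssim1,\qquad\int_Udt\,\|e_i\|^2\lesssim K.\tag{23}$$

By the Cauchy–Schwarz inequality, the remainders in Eq. (22) contribute at most $C(1+T)K^{1/2}$ to $\Delta$ in absolute value.

For a stationary state, the two terms containing $V$ have nonnegative real parts by Eq. (21). For a general state, the edges of the time window cause a loss. Appendix C bounds it using Eqs. (21) and (23):

$$\operatorname{Re}\int_{-T/2}^{T/2}dt\,\big[\langle g_1,V^\dagger g_1\rangle+\langle g_2,Vg_2\rangle\big]\geqslant-C\big[K^{1/2}+(1+T)^{1/2}\big].\tag{24}$$

Integrating Eq. (22) now gives $\Delta\geqslant-C(1+T)K^{1/2}$, which is (B).

For a stationary state, with any number of components, (B) gives $\mathcal J\geqslant-CE^{1/4}$. The exponent in Eq. (13) is therefore also optimal.

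### C. Sections that reach the center

The condition $r_1>0$ matters. For a stationary state, $f$ vanishes at $r=0$, and Eqs. (19) and (21) give

$$\int_0^{r_2}dr\,j_{\rm a}\geqslant|f(r_2)|^2\geqslant0.$$

There is thus no stationary backflow through a section that starts at the center.

For a general state (6), let $\Delta_\theta$ be the transfer through the whole radius at angle $\theta$. No probability passes through the rim or the center. By the continuity equation, $\Delta_0-\Delta_\theta$ is the change of the probability contained in a sector, so it is at least $-1$. (Reference [7] makes a similar comparison between antipodal points of a ring.) The average of $\Delta_\theta$ over $\theta$ is nonnegative, because $L>0$. Hence $\Delta_0\geqslant-1$.

The large backflow of Sec. IV is therefore offset, up to at most one unit of probability, by forward flow through the rest of the radius. It can exceed unity because probability can circulate and cross the section repeatedly.

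## VI. Conclusion and outlook

Backflow through a regular radial section is unbounded in every finite time interval. This requires neither degeneracy nor a magnetic flux. Its size is limited by the mean energy, the optimal order is $E^{1/4}$, and two eigenstates attain that order. For degenerate pairs, the stationary current is unbounded exactly when the condition (10) fails.

Two questions remain. First, we have not determined the optimal prefactor: Eq. (11) gives an explicit value that can be reached, but we have not optimized the constant in Eq. (12). Second, for exceptional sections we have proved the bound (12) and boundedness over degenerate pairs, but we do not know whether $\Delta$ is bounded over all states at fixed $T$.

## Appendix A: Asymptotics of the eigenstates

For $M\geqslant0$ and $x\geqslant\max(2M,1)$, put $q=M^2-\frac14$ and

$$p(x)=\sqrt{1-\frac q{x^2}},\qquad\Phi_M(x)=x+\int_x^\infty(1-p),\qquad\Theta_M=\Phi_M-\frac{M\pi}2-\frac\pi4.$$

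Then $\frac34\leqslant p^2\leqslant\frac54$ and $\Phi_M'=p$.

The function $y=\sqrt{\pi x/2}\,J_M(x)$ solves $y''+p^2y=0$. The Liouville–Green theorem (Ref. [15], Ch. 6, Theorem 2.2) provides solutions $p^{-1/2}e^{\pm i\Theta_M}(1+\eta_\pm)$ with

$$|\eta_\pm|,\ \frac{|\eta_\pm'|}p\leqslant\exp\left[\int_x^\infty\big|p^{-1/2}(p^{-1/2})''\big|\right]-1.$$

The right-hand side is $O(\varepsilon)$, where $\varepsilon=(1+M^2)/x^3$, with an absolute constant. Matching with the behavior of $J_M$ at infinity gives

$$y=p^{-1/2}[\cos\Theta_M+O(\varepsilon)],\qquad y'=-p^{1/2}[\sin\Theta_M+O(\varepsilon)].\tag{A1}$$

Every zero $k\geqslant2M$ therefore satisfies

$$\Phi_M(k)=X_N+O(\varepsilon)\quad\text{for some integer }N\equiv m\pmod2.\tag{A2}$$

If $k$ is large and $M\leqslant kr_1/2$, Eq. (4) becomes

$$\sqrt r\,\phi(r)=A\,y(kr),\qquad A=[\pi p(k)]^{-1/2}[1+O(\varepsilon)],\tag{A3}$$

and Eq. (A1) applies throughout $r_1\leqslant r\leqslant1$.

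Conversely, let $N\equiv m\pmod2$, $X_N\to\infty$ and $M^2=O(X_N)$. By Eq. (A1), $y$ changes sign within $O(X_N^{-2})$ of the solution of $\Phi_M(x)=X_N$. This produces a zero $k$ obeying Eq. (A2). For $M^2=O(x)$ we have

$$\Phi_M(x)=x+\frac q{2x}+\frac{q^2}{24x^3}+O(x^{-2}),\qquad\Phi_M(x)^2=x^2+q+\frac{q^2}{3x^2}+O(x^{-1}).$$

The second expansion gives Eq. (14). The first gives

$$\Theta_M(k)-\Theta_M(kr)=k(1-r)-\frac{M^2\tau}{2k}+O(k^{-1}).$$

Together with Eqs. (A1) and (A3), this proves Eq. (15).

## Appendix B: Derivation of Eq. (23)

We group the eigenstates into windows $\mathcal W_l=\{\alpha:l\leqslant E_\alpha<l+1\}$, with $l\geqslant4$ an integer. Within a window, all the $k_\alpha$ are comparable to $k_l=\sqrt l$.

### 1. Counting the states in a window

We claim that, for every $z\geqslant0$,

$$\#\{\alpha\in\mathcal W_l:z\leqslant M_\alpha^2/k_l\leqslant z+1\}\lesssim1.\tag{B1}$$

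Each $m$ contributes at most one state to a window. Among the states counted, those with $M\geqslant k_l/2$ have $M$ in an interval of length at most one. There are at most two of them.

For $M<k_l/2$, Eq. (A2) and $|k_\alpha-k_l|\leqslant1/k_l$ give $\Phi_M(k_l)=X_N+O(1/k_l)$. Moreover,

$$\frac{\partial\Phi_M(k_l)}{\partial(M^2)}=\int_{k_l}^\infty\frac{dx}{2x^2p}$$

lies between two positive constant multiples of $1/k_l$. As $M^2$ ranges over an interval of length $k_l$, only $O(1)$ values of $N$ can therefore occur. Each of them confines $M^2$ to an interval of length $O(1)$. Distinct allowed values of $M^2$ differ by at least one, so Eq. (B1) follows.

### 2. Near-orthogonality on the ray

Let a dot denote $r\,d/dr$. The radial equation is $\ddot\phi+Q\phi=0$, with $Q=Er^2-M^2$. For two eigenstates, put $\omega=E_2-E_1$, $\delta=M_2^2-M_1^2$, and

$$P=\phi_1\phi_2,\qquad W=\dot\phi_1\phi_2-\phi_1\dot\phi_2,\qquad Z=2\dot\phi_1\dot\phi_2+(Q_1+Q_2)P=4\dot\phi_1\dot\phi_2-\ddot P.$$

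Differentiation gives

$$\dot W=(\omega r^2-\delta)P,\qquad\dot Z=2(E_1+E_2)r^2P+(\delta-\omega r^2)W.\tag{B2}$$

At $r=1$ we have $P=\dot P=W=0$ and $|Z|=2k_1k_2/\pi$. As $r\to0$, all four functions are $O(r^{M_1+M_2})$.

Write $[F]_a=\int_0^1Fr^{a-1}dr$. For $a>-M_1-M_2$, integration by parts gives

$$\delta[P]_a=a[W]_a+\omega[P]_{a+2},\tag{B3}$$

$$\delta[W]_a=Z(1)-a[Z]_a-2(E_1+E_2)[P]_{a+2}+\omega[W]_{a+2}.\tag{B4}$$

We first show that every eigenstate satisfies

$$[\phi^2]_{3/2}\leqslant2/\pi.\tag{B5}$$

For $M>\frac12$, take $\phi_1=\phi_2=\phi$. Then $Z=\ddot P+4QP$, so

$$[Z]_{-1/2}=\left(\tfrac14-4M^2\right)[P]_{-1/2}+4E[P]_{3/2}\leqslant4E[P]_{3/2}.$$

Equation (B4) with $a=-\frac12$ reads $4E[P]_{3/2}=2E/\pi+\frac12[Z]_{-1/2}$. Hence $[P]_{3/2}\leqslant1/\pi$.

For $M\leqslant\frac12$, we use $J_M^2(x)+Y_M^2(x)\leqslant2/\pi x$ (Ref. [12], §13.74). The Wronskian gives $|J_M'(k)|=2/(\pi k|Y_M(k)|)\geqslant\sqrt{2/\pi k}$. Thus $\phi^2\leqslant1/\pi r$, and Eq. (B5) follows.

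Now take two states in $\mathcal W_l$, so that $|\omega|\leqslant1$ and $|\delta|\lesssim k_l^2$. Equations (5) and (B5), with the Cauchy–Schwarz inequality, give

$$|[P]_{3/2}|,\ |[P]_{7/2}|\lesssim1,\qquad|[W]_{7/2}|\lesssim k_l,\qquad|[Z]_{3/2}|=\left|4[\dot\phi_1\dot\phi_2]_{3/2}-\tfrac94[P]_{3/2}\right|\lesssim k_l^2.$$

Equation (B4) then gives $|\delta[W]_{3/2}|\lesssim k_l^2$, and Eq. (B3) gives $\delta^2|[P]_{3/2}|\lesssim k_l^2$. Therefore

$$|[\phi_1\phi_2]_{3/2}|\lesssim(1+|\delta|/k_l)^{-2}.$$

By Eq. (B1), the absolute row sums of this Gram matrix are uniformly bounded. With $\|F\|_*^2=\int_0^1|F|^2r^{1/2}dr$, we conclude that

$$\Big\|\sum_{\alpha\in\mathcal W_l}c_\alpha\phi_\alpha\Big\|_*^2\lesssim\sum_{\alpha\in\mathcal W_l}|c_\alpha|^2\tag{B6}$$

for arbitrary coefficients.

### 3. The commutator terms

For $\rho=\rho_1$ or $\rho_2$,

$$(C_EF)(r)=-\rho'(r)F(r)+\int_0^rds\,v_E(r-s)[\rho(r)-\rho(s)]F(s).$$

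Since $|J_1(x)|\lesssim x^{-1/2}$, the kernel is bounded by a constant times $E^{1/4}(r-s)^{-1/2}$. For $s>r_1/2$ we apply Young's inequality. For $s<r_1/2$ we use $r-s>r_1/2$ and $\int_0^1|F|\leqslant\sqrt2\|F\|_*$. This gives $\|C_EF\|\lesssim E^{1/4}\|F\|_*$ for $E\geqslant4$.

The last property in Eq. (21) similarly gives $\|\partial_EC_EF\|\lesssim\|F\|_*$. With all sums restricted to $\mathcal W_l$,

$$\sum_\alpha c_\alpha C_{E_\alpha}\phi_\alpha=C_l\sum_\alpha c_\alpha\phi_\alpha+\int_l^{l+1}dE\,\partial_EC_E\sum_{E_\alpha>E}c_\alpha\phi_\alpha.$$

Equation (B6) applies to each sum on the right. Hence

$$\Big\|\sum_{\alpha\in\mathcal W_l}c_\alpha C_{E_\alpha}\phi_\alpha\Big\|^2\lesssim k_l\sum_{\alpha\in\mathcal W_l}|c_\alpha|^2.\tag{B7}$$

### 4. The term containing $G$

By Eq. (20), the multiplier of $G_E$ vanishes for $|\xi|\leqslant k$ and has modulus $2\sqrt{\xi^2-k^2}$ otherwise. We therefore estimate the Fourier transform of $\rho_1\phi$ for $|\xi|=k+z$, $z>0$.

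The function $u=\sqrt r\,\phi$ satisfies $u''+[k^2-(M^2-\frac14)/r^2]u=0$ and $\int_0^1|u|\leqslant1$. For smooth $b$ with compact support in $(0,1)$, integration by parts gives

$$\int ue^{-i\xi r}b\,dr=\int ue^{-i\xi r}\,\mathcal Tb\,dr,\qquad\mathcal Tb=\left(\partial_r^2-2i\xi\partial_r+\frac1{4r^2}\right)\frac b{\xi^2-k^2+M^2/r^2}.$$

On the support of $\rho_1$, the reciprocal of the denominator and its derivatives of any fixed order are $O((\xi^2-k^2+M^2)^{-1})$. Each application of $\mathcal T$ thus gains a constant times the factor

$$\frac{|\xi|}{\xi^2-k^2+M^2}\leqslant\frac1{z+M^2/k}.$$

Take $b=\rho_1/\sqrt r$, and apply $\mathcal T$ either zero or three times. We obtain $|\widehat{\rho_1\phi}(\xi)|\lesssim(1+z+M^2/k)^{-3}$, and so

$$\|G_E\rho_1\phi\|^2\lesssim\int_0^\infty\frac{z(2k+z)\,dz}{(1+z+M^2/k)^6}\lesssim\frac k{(1+M^2/k)^3}.$$

By Eq. (B1), the sum of these bounds over $\mathcal W_l$ is $O(k_l)$. The Cauchy–Schwarz inequality then proves Eq. (B7) with $G_{E_\alpha}\rho_1$ in place of $C_{E_\alpha}$.

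### 5. Summing over the windows

Suppose that vectors $F_\alpha$ in a Hilbert space satisfy $\|\sum_{\mathcal W_l}c_\alpha F_\alpha\|^2\leqslant B_l\sum_{\mathcal W_l}|c_\alpha|^2$ for all coefficients. Then, for every unit time interval $U$,

$$\int_Udt\,\Big\|\sum_\alpha c_\alpha F_\alpha e^{-iE_\alpha t}\Big\|^2\leqslant2\pi e^{2\pi}\sum_lB_l\sum_{\alpha\in\mathcal W_l}|c_\alpha|^2.\tag{B8}$$

To prove this, absorb phases into $c_\alpha$ so that $U\subset(-\pi,\pi)$. For $\alpha\in\mathcal W_l$, expand

$$e^{-iE_\alpha t}=e^{-ilt}\sum_{n\geqslant0}\frac{(-it)^n(E_\alpha-l)^n}{n!}.$$

For each $n$, use $|t|\leqslant\pi$, apply Parseval's identity in $l$, and use $|E_\alpha-l|\leqslant1$. The triangle inequality in $n$ then gives Eq. (B8).

Equations (B6) and (B8) give the second estimate in Eq. (23). Equation (B7) and its analogue for $G$ give the third, because $\sum_\alpha|c_\alpha|^2k_\alpha\leqslant K$.

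For the first estimate, put $w_m=\sum_n|c_{mn}|^2$. Orthogonality at fixed $m$ gives $\|f(t)\|\lesssim\sum_m\sqrt{w_m}$. Since $M_\alpha^2<E_\alpha$,

$$\Big(\sum_m\sqrt{w_m}\Big)^2\leqslant\sum_mw_m\Big(1+\frac{M^2}{K^2}\Big)\;\sum_{m>\beta}\frac1{1+M^2/K^2}\lesssim K.$$

This completes the proof of Eq. (23).

## Appendix C: Derivation of Eq. (24)

Let $A_E$ be the compression of $V_E$ to $L^2(r_1,r_2)$, and let $g=g_2$. The argument for $V_E^\dagger$ and $g_1$ is identical.

Let $E_*$ be the largest energy in the superposition. Keep $A_E$ unchanged on $[0,E_*]$, set $A_E=A_{2E_*-E}$ on $[E_*,2E_*]$, and set $A_E=0$ elsewhere. Since $V_0=0$, Eq. (21) gives, for all real $E$ and $E'$,

$$A_E+A_E^\dagger\geqslant0,\qquad\|A_E-A_{E'}\|\leqslant\min\big(|E-E'|,|E-E'|^{1/2}\big).\tag{C1}$$

The kernel $a(s)=(2\pi)^{-1}\int dE\,A_Ee^{-iEs}$ is bounded and continuous. Fix a smooth function $\zeta$, supported in $(-1,1)$, with $\zeta(0)=1$. For $\sigma>0$ define

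$$A_E^\sigma=\int ds\,a(s)\zeta(s/\sigma)e^{iEs}=\int\frac{dy}{2\pi}\,\hat\zeta(y)A_{E-y/\sigma},\qquad\hat\zeta(y)=\int ds\,\zeta(s)e^{iys}.$$

The first expression shows that $A^\sigma_E\to0$ uniformly in $E$ as $\sigma\to0$. The second, with Eq. (C1), gives $\|A_E^\sigma-A_E\|\lesssim\min(\sigma^{-1},\sigma^{-1/2})$. Hence

$$A_E=\sum_{\sigma\in2^{\mathbb Z}}D_E^\sigma,\qquad D^\sigma_E=A^\sigma_E-A^{\sigma/2}_E,$$

uniformly in $E$. Each $D^\sigma$ acts as a convolution in time whose kernel is supported in $|s|\leqslant\sigma$. By Plancherel's theorem, its norm on square-integrable functions of time is at most a constant times $\min(\sigma^{-1},\sigma^{-1/2})$.

Let $\chi$ be the indicator function of $(-T/2,T/2)$. Then

$$\int dt\,\langle\chi g,Ag\rangle=\int dt\,\langle\chi g,A(\chi g)\rangle+\sum_\sigma\int dt\,\langle\chi g,D^\sigma[(1-\chi)g]\rangle.\tag{C2}$$

In the first term on the right, $A$ acts as a Fourier multiplier in time. This term has nonnegative real part by Eq. (C1) and Plancherel's theorem.

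The term with index $\sigma$ involves only times within $\sigma$ of $\pm T/2$. By the first two estimates in Eq. (23), its modulus is at most a constant times

$$\sigma^{-1/2}\min(K\sigma,1)\quad(\sigma\leqslant1),\qquad\sigma^{-1}(1+T)^{1/2}\sigma^{1/2}\quad(\sigma>1).$$

The two dyadic sums are $O(K^{1/2})$ and $O((1+T)^{1/2})$, with constants independent of $E_*$. This proves Eq. (24).

## Appendix D: Boundedness of $\mathcal J$ for exceptional sections

Consider two eigenstates with the same $k$ and with $M_1<M_2$. Then $M_2>1$ and $\delta=M_2^2-M_1^2>0$. Since $|\mathcal J|\lesssim k$ by Eq. (5), we may assume that $k$ is large. Equation (B2) with $\omega=0$ gives

$$w\equiv|W(r_2)-W(r_1)|=\delta\,|S_{12}|.$$

We use two lower bounds:

$$\mathcal J\geqslant-\frac{\delta\,w}{M_2^3},\qquad\mathcal J\geqslant-\frac{w^2}{2M_2^3S_{22}}.\tag{D1}$$

To derive them, put $y_i=c_i\phi_i$ and, for this derivation only, use the measure $dr/r$ on the section. Then

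$$\mathcal J=2\operatorname{Re}\langle y_1+y_2,M_1y_1+M_2y_2\rangle=2\big\|\sqrt{M_1}\,y_1+\sqrt{M_2}\,y_2\big\|^2+2\big(\sqrt{M_2}-\sqrt{M_1}\big)^2\operatorname{Re}\langle y_1,y_2\rangle.$$

The first bound follows from $2|c_1c_2|\leqslant1$ and $(\sqrt{M_2}-\sqrt{M_1})^2\leqslant\delta^2/M_2^3$.

For the second, split $y_1$ into parts $y_\parallel$ and $y_\perp$, parallel and orthogonal to $\phi_2$. With $y_0=y_\parallel+y_2$,

$$\mathcal J=2M_1\|y_\perp\|^2+2M_2\|y_0\|^2-2(M_2-M_1)\operatorname{Re}\langle y_0,y_\parallel\rangle\geqslant-\frac{(M_2-M_1)^2}{2M_2}\|y_\parallel\|^2.$$

Now use $\|y_\parallel\|^2\leqslant S_{12}^2/S_{22}$ and $M_2-M_1\leqslant\delta/M_2$.

### 1. The case $M_2\leqslant kr_1/2$

Equations (A1) and (A3) give $S_{22}\gtrsim1$ and

$$W(r)=A_1A_2\,k\left\{\sin\big[\Theta_{M_2}(kr)-\Theta_{M_1}(kr)\big]+O(M_2^2/k^2)\right\},$$

where the amplitudes $A_1,A_2$ are bounded. By the second bound in Eq. (D1), it suffices to show $w\lesssim M_2^{3/2}$. For $M_2\geqslant k^{2/3}$ this follows from $w\lesssim k$.

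For $M_2<k^{2/3}$, we expand

$$\Theta_{M_2}(kr)-\Theta_{M_1}(kr)=-\frac\pi2(m_2-m_1)+\frac\delta{2kr}+O(M_2^4/k^3).$$

At $r=1$ both eigenfunctions vanish, so the left-hand side is a multiple of $\pi$ up to the same error. Hence $\delta/2k=\nu\pi/2+O(M_2^4/k^3)$ for some integer $\nu$. It follows that

$$W(r)=\pm A_1A_2\,k\sin\frac{\nu\pi\tau}2+O\!\left(\frac{M_2^4}{k^2}+\frac{M_2^2}k\right),$$

with a sign independent of $r$. For an exceptional section, the sine has the same value at both ends. Therefore $w\lesssim M_2^4/k^2+M_2^2/k\lesssim M_2^{3/2}$.

### 2. The case $M_2>kr_1/2$

We first record pointwise bounds for a single eigenstate. By Eq. (B2), $\dot\phi^2+Q\phi^2$ increases from $0$ to $k^2/\pi$. Where $Q<0$, the function $\phi$ is positive, increasing and convex in $\ln r$. Thus $|\dot\phi|\leqslant k$ and $Q\phi^2\leqslant k^2$ everywhere. For $r\geqslant r_1$ we also have $\phi^2(r)\leqslant2\int_r^1|\phi\dot\phi|\,dr'/r'\lesssim k$.

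Put $d=\delta/k^2<1$. We claim that $|\phi_1\dot\phi_2|\lesssim k/d$ on $[r_1,1]$. If $Q_1(r)\geqslant\delta/2$, then $\phi_1^2\leqslant2/d$, and the claim follows.

Otherwise $Q_2(r)<-\delta/2$. The turning point $r_c=M_2/k<1$ then satisfies $r_c^2-r^2>d/2$, so $\ln(r_c/r)\geqslant d/4$. Convexity gives

$$0\leqslant\dot\phi_2(r)\leqslant\frac{4\phi_2(r_c)}d\lesssim\frac{\sqrt k}d.$$

Together with $|\phi_1|\lesssim\sqrt k$, this proves the claim.

Next, any smooth function on an interval of length $\lambda$ satisfies

$$\sup|F|^2\leqslant C\left(\lambda^{-1}\int|F|^2+\lambda^3\int|F''|^2\right).$$

Apply this to $\phi_2$ in the variable $\ln r$, on the subintervals of length $\lambda=k^{-1}\ln(r_2/r_1)$ at the two ends of the section. Since $|\ddot\phi_2|\leqslant k^2|\phi_2|$, we get $\phi_2(r_i)^2\lesssim kS_{22}$. Consequently,

$$w\lesssim\frac kd+k^{3/2}\sqrt{S_{22}}.$$

If the first term is the larger, the first bound in Eq. (D1) gives $\mathcal J\geqslant-C$. If the second is the larger, the second bound does.

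In all cases $C$ depends only on the section. This completes the proof of (C).
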